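\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}[proposition]{Question}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\begin{document}
\title{Generic dense orbits and chaos for scale-invariant\\ solutions of the 2D Euler equations}
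\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $m\ge3$ and $a<\mu<b$. We study the scale-invariant 2D Euler system
\[
\partial_tg+2G\partial_\theta g=0,\qquad 4G+\partial_{\theta\theta}G=g
\]
on the set $X$ of all $m$-fold symmetric vorticities with $a\le g\le b$ and mean $\mu$. We prove that the orbit of a Baire generic element of $X$ is dense in $X$ for the strong $L^1$ topology, in both time directions. The flow on $X$ is topologically mixing, has dense periodic orbits, and has infinite topological entropy for the weak$^*$ topology. Suleiman recently constructed, for $m\ge4$, a dense orbit in the class of odd vorticities with $g\sin(m\theta)\ge0$ and $|g|\le1$. Our result removes the odd symmetry and the sign condition and includes $m=3$. Since the bounds and the mean are conserved, the limit set $X$ is the largest possible. For the proof, we show that a dense set of step functions is homoclinic to one rotating wave, and we join these homoclinic orbits by a fixed point argument.
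\end{abstract}

\section{Introduction}
We are concerned with the long-time behavior of solutions to
\begin{equation}\label{eq:euler}
\partial_tg+2G\partial_\theta g=0,\qquad 4G+\partial_{\theta\theta}G=g,\qquad g(0,\cdot)=g_0,
\end{equation}
where $g$ and $G$ are $m$-fold symmetric functions on $\Ss^1$ and $m\ge3$. We regard them as functions on
\[
\TT=\RR/L\ZZ,\qquad L=\frac{2\pi}{m}<\pi .
\]
By Elgindi and Jeong \cite{EJ}, each $g_0\in L^\infty(\TT)$ generates a unique solution $g\in L^\infty(\RR\times\TT)\cap C(\RR;L^1(\TT))$, which we denote by $g(t)=E_tg_0$. We write $\omega_\pm(g_0)$ for the set of limit points of $E_tg_0$ in $L^1(\TT)$ as $t\to\pm\infty$.

The flow conserves the essential range and the mean of $g$. Hence, for $a<\mu<b$, it preserves the weak$^*$ compact set
\[
X=\Big\{g\in L^\infty(\TT):\ a\le g\le b,\quad \frac1L\int_\TT g\dd\theta=\mu\Big\}.
\]
It also preserves
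\[
S=\{g\in L^\infty(\TT):\ g\text{ is odd},\quad g\sin(m\theta)\ge0,\quad \|g\|_{L^\infty}\le1\}.
\]
Suleiman \cite{Su} proved that for $m\ge4$ there is $g_0\in S$ with $\omega_+(g_0)=S$. We prove the following.

\begin{theorem}\label{thm:main}
Let $m\ge3$ and $a<\mu<b$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The data $g_0\in X$ for which
\[
\omega_+(g_0)=\omega_-(g_0)=X
\]
form a dense $G_\delta$ subset of $(X,\|\cdot\|_{L^1})$.
\item The flow is topologically mixing: if $\mathcal U,\mathcal U'\subset X$ are nonempty and $L^1$-open, then $E_T\mathcal U\cap\mathcal U'\ne\emptyset$ for all sufficiently large $T$.
\item If $\mathcal U\subset X$ is nonempty and $L^1$-open, then for every sufficiently large $T$ there is $g_0\in\mathcal U$ with $E_Tg_0=g_0$.
\item The flow on $X$, equipped with the weak$^*$ topology, has infinite topological entropy.
\end{enumerate}
The same four statements hold with $S$ in place of $X$.
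\end{theorem}

For example, take $a=-1$, $b=1$, $\mu=0$. A generic solution then returns arbitrarily close to every mean-zero function in the unit ball of $L^\infty(\TT)$. No datum in $X$ can have a limit set larger than $X$, even in the weak$^*$ topology. The last sentence of the theorem contains the main result of \cite{Su}. We also show that the weak$^*$ limit set can be all of $X$ for data which take only the two values $a$ and $b$ (Corollary~\ref{cor:patch}).

\subsection{Historical remarks}
Solutions of \eqref{eq:euler} correspond to solutions of the 2D Euler equations with vorticity $g(t,\theta)$ and stream function $r^2G(t,\theta)$. This reduction comes from \cite{EJ}. It is one of the few settings in which the long-time behavior of large solutions can be analyzed; the survey \cite{DE} describes the general conjectures.

Elgindi and Jeong \cite{EJ2} studied patches with two sectors per period when $m=4$, and suggested that any finite number of sectors should converge to a rotating state. For $m\ge4$, Elgindi, Murray and Said \cite{EMS} proved that data with one-sided limits at every point relax to profiles with finitely many jumps. Their argument uses the sign of the Green's function of $4+\partial_{\theta\theta}$ on $\TT$, which is lost when $m=3$. For $m=3$, Cao, Fan and Qin \cite{CFQ} found a monotone entropy and a monotone cross-ratio. They deduced that the limit sets of a large class of $BV$ data consist of jump profiles, and they classified the solutions with at most three jumps.

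The work closest to ours is \cite{Su}, which showed that relaxation can fail for bounded data. We take from it the guiding idea of storing future profiles at small scales near a repelling point. Its two structural assumptions supply that point. Odd symmetry fixes the particles at $0$ and $\pi/m$, and the sign condition drives every particle between them from $\pi/m$ towards $0$.

\subsection{Idea of the construction}
In $X$ there are no fixed particles and no preferred direction of motion. A solution may have several repelling points, their positions depend on the whole solution, and the profile rotates. Our substitute for the geometry of $S$ is the two-jump profile
\begin{equation}\label{eq:w}
w=b\mathbf 1_{(0,\alpha)}+a\mathbf 1_{(\alpha,L)},\qquad \alpha=\frac{L(\mu-a)}{d},\qquad d=b-a .
\end{equation}
It rotates rigidly. Its downward jump repels particles and its upward jump attracts them.

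In Section~\ref{sec:step} we find a dense set of step functions which converge to $w$, modulo rotations, in both time directions. We first arrange that every downward jump goes from $b$ to $a$. A Lyapunov function then forces convergence to a profile $w(k\theta)$ with $k\ge1$. These profiles are unstable for $k\ge2$, so $k=1$ for almost every choice of jump positions. Two of our tools are relatives of those in \cite{CFQ}. The quantity $Z$ in Lemma~\ref{lem:two} plays the role of their cross-ratio, although we allow arbitrary vorticity on the middle arc. The function $\Lambda$ in Lemma~\ref{lem:lyap} is a discrete counterpart of their entropy $\int\partial_\theta g\log|\partial_\theta g|$.

In Section~\ref{sec:aux} we join these orbits. Between two target times the solution stays near $w$. Its past is compressed near the attracting jump, and its future is compressed near the repelling jump. We obtain the whole solution at once from the Schauder--Tychonoff theorem, without the stability estimates of \cite{Su}. To reach each target at the correct angle, we lower the value $b$ slightly on one arc, which changes the speed of rotation. The result is a form of Bowen's specification property \cite{Bo}. Section~\ref{sec:final} deduces Theorem~\ref{thm:main} from it by standard arguments of topological dynamics.

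\section{Evolution of step functions}\label{sec:step}
We write $\|\cdot\|_p$ for the norm of $L^p(\TT)$ and $B(x,r)$ for the open arc with center $x$ and radius $r$. Constants may depend on $m,a,b,\mu$. We have $G=K*g$, where $K$ is the even $L$-periodic function
\[
K(\theta)=\frac{\cos(2\theta-L)}{4\sin L},\qquad 0\le\theta\le L .
\]
Set $F=\partial_\theta G$. For any bounded $g$,
\begin{equation}\label{eq:basic}
\|G\|_{C^1}\le C\|g\|_1,\qquad \|\partial_\theta F\|_\infty\le C\|g\|_\infty,\qquad \int_\TT Fg\dd\theta=0 .
\end{equation}
Let $\Phi_t$ be the flow of $2G$ and $J=\partial_\theta\Phi_t$. Then $g(t)=g_0\circ\Phi_t^{-1}$, and $\dot J=2FJ$ along trajectories. The last identity in \eqref{eq:basic} gives conservation of the mean. If $g(t,\theta)$ is a solution, so is $g(-t,-\theta)$.

We first record the continuity properties that we need.

\begin{lemma}\label{lem:cont}
\begin{enumerate}[label=\textup{(\alph*)}]
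\item Let $I$ be a compact interval, let $v^n\to v$ weak$^*$ in $L^\infty(I\times\TT)$, and put $V^n=K*v^n$, $V=K*v$. The flows of $2V^n$ converge uniformly to the flow of $2V$. The same holds for the fields $2(V^n(t,\theta)-V^n(t,0))$.
\item Let $g^n_0\to g_0$ weak$^*$ in $L^\infty(\TT)$. Then $\Phi_t^n\to\Phi_t$ and $(\Phi_t^n)^{-1}\to\Phi_t^{-1}$ in $C^1$, locally uniformly in $t$, and $E_tg_0^n\to E_tg_0$ weak$^*$. If also $g_0^n\to g_0$ in $L^1$, then $E_tg_0^n\to E_tg_0$ in $L^1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\Psi$ be the flow of the limiting field, started at $t_0\in I$. The functions $\int_{t_0}^t(V^n-V)(s,\Psi_s(\theta))\dd s$ and $\int_{t_0}^t(V^n-V)(s,0)\dd s$ tend to zero pointwise. They are uniformly Lipschitz in $(t,\theta)$, so they tend to zero uniformly. The $V^n$ are uniformly Lipschitz in $\theta$, and Gr\"onwall's inequality gives the claim.

(b) Along a subsequence, the solutions $g^n$ converge weak$^*$ in space-time to some $v$. By (a), $\Phi^n$ converges locally uniformly to the flow $\Psi$ of $2K*v$. By \eqref{eq:basic}, the maps $\Phi^n_t$ and their inverses are bounded in $W^{2,\infty}$ on bounded time intervals, so they converge in $C^1$. A change of variables gives $g^n(t)\to g_0\circ\Psi_t^{-1}$ weak$^*$, and in $L^1$ if the data converge in $L^1$. Thus $v$ solves \eqref{eq:euler}, and uniqueness identifies the limit of the full sequence.
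\end{proof}

\subsection{Evolution of one or two steps}
A \emph{step} of a solution is an open arc of length $\ell(t)\in(0,L)$, transported by the flow, on which $g$ is constant. We do not require it to be maximal. Primes on $F$ denote $\theta$-derivatives.

\begin{lemma}\label{lem:one}
A step $(x(t),y(t))$ of length $\ell(t)$ satisfies
\begin{gather}
\ddt\cot\ell=-2F(x)\cot\ell-F'(x+)=-2F(y)\cot\ell+F'(y-),\label{eq:cot}\\
\sin\ell(t)=\sin\ell(0)\,\sqrt{J(t,x(0))\,J(t,y(0))}.\label{eq:sin}
\end{gather}
\end{lemma}
\begin{proof}
On the step $F''+4F=0$, so $F(x+s)=F(x)\cos2s+\frac12F'(x+)\sin2s$. Hence
\[
\dot\ell=2\int_x^yF\dd\theta=F(x)\sin2\ell+F'(x+)\sin^2\ell .
\]
This is the first formula in \eqref{eq:cot}. Expanding around $y$ gives the second. Also
\[
\dot\ell\cot\ell=2F(x)\cos^2\ell+F'(x+)\sin\ell\cos\ell=F(x)+F(y),
\]
which integrates to \eqref{eq:sin}.
\end{proof}

\begin{lemma}\label{lem:two}
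Let a solution in $X$ have disjoint steps $(x-\ell_-,x)$ and $(y,y+\ell_+)$ with values $c_-$ and $c_+$, separated by an arc $[x,y]$ of length $\gamma\ge0$. Set
\[
\sigma=c_+-c_-,\qquad \kappa=\cot\ell_-+\cot\ell_+,\qquad Z=\gamma\kappa .
\]
Then $\kappa\ge2\cot(L/2)>0$, and there is a constant $C_0$ such that
\begin{equation}\label{eq:Z}
|\dot Z+\sigma\gamma|\le C_0\gamma Z .
\end{equation}
If $\gamma=0$ and $J$ is the Jacobian at the common endpoint, then
\begin{equation}\label{eq:kappa}
\dot\kappa=-2F(x)\kappa-\sigma,\qquad\text{that is,}\qquad \ddt(\kappa J)=-\sigma J .
\end{equation}
\end{lemma}
\begin{proof}
Since $\ell_-+\ell_+\le L<\pi$, we have
\[
\kappa=\frac{\sin(\ell_-+\ell_+)}{\sin\ell_-\sin\ell_+}\ge2\cot\frac{\ell_-+\ell_+}2\ge2\cot\frac L2 .
\]
As $\cot\ell_\pm\ge\cot L$, it follows that $1+|\cot\ell_-|+|\cot\ell_+|\le C\kappa$. By \eqref{eq:cot} and $F'=g-4G$,
\[
\dot\kappa=-2F(x)\cot\ell_--2F(y)\cot\ell_+-\sigma+4(G(y)-G(x))=-2F(x)\kappa-\sigma+O(\gamma\kappa).
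\]
This gives \eqref{eq:kappa}. Together with $\dot\gamma=2F(x)\gamma+O(\gamma^2)$, it gives \eqref{eq:Z}.
\end{proof}

We turn to the profile $w$ in \eqref{eq:w}. Let $W=K*w$ and $\bar U=2(W-W(0))$. Then
\begin{equation}\label{eq:Ubar}
\bar U(\theta)=\frac{d}{\sin L}
\begin{cases}
-\sin(L-\alpha)\sin\theta\,\sin(\alpha-\theta),&0\le\theta\le\alpha,\\
\sin\alpha\,\sin(\theta-\alpha)\sin(L-\theta),&\alpha\le\theta\le L,
\end{cases}
\end{equation}
and
\begin{equation}\label{eq:speed}
2W(0)=\frac a2+\frac{d\sin\alpha\cos(L-\alpha)}{2\sin L}.
\end{equation}
Indeed, these formulas define a $C^1$ periodic solution of $W''+4W=w$. So $w$ rotates with the speed \eqref{eq:speed}, and
\begin{equation}\label{eq:lambda}
W'(\alpha)=-W'(0)=\lambda:=\frac{d\sin\alpha\sin(L-\alpha)}{2\sin L}>0 .
\end{equation}

\begin{definition}
Let $h\in X$, and let $\Phi_t$ be the flow of the solution with datum $h$. A point $e$ is a \emph{source} of $h$ if $h=b$ on a left neighborhood of $e$, $h=a$ on a right neighborhood of $e$, and for every $r>0$,
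\[
|\Phi_t(\TT\setminus B(e,r))|\to0\quad\text{as }t\to+\infty .
\]
A point $u$ is a \emph{sink} of $h$ if $-u$ is a source of $h(-\,\cdot)$. Equivalently, $h=a$ just to the left of $u$, $h=b$ just to the right, and $|\Phi_t(\TT\setminus B(u,r))|\to0$ as $t\to-\infty$ for every $r>0$.
\end{definition}

\begin{lemma}\label{lem:capture}
There is $\gamma_0>0$ with the following property. If $h\in X$ equals $b$ on $(e-\ell_-,e)$ and $a$ on $(e,e+\ell_+)$, and $\gamma:=L-\ell_--\ell_+<\gamma_0$, then $e$ is a source of $h$.
\end{lemma}
\begin{proof}
Transport the two steps and the complementary closed arc by the flow. Since the mean is $\mu$, we have $\ell_-(t)\le\alpha$ and $\ell_+(t)\le L-\alpha$. Consider the translate of $w$ whose downward jump is at $e(t)=\Phi_t(e)$. Its upward jump lies in the complementary arc, and it agrees with $g(t)$ outside that arc. Choose $\gamma_0$ small. By \eqref{eq:basic} and \eqref{eq:lambda}, as long as $\gamma(t)<\gamma_0$ we have $F\le-\lambda/2$ on the complementary arc and $F(e(t))\ge\lambda/2$. Consequently, for all $t\ge0$,
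\[
\gamma(t)\le\gamma(0)\exp(-\lambda t),\qquad J(t,e)\ge\exp(\lambda t).
\]
Let $0<r<\ell_+(0)$, and let $\ell(t)$ be the length of $\Phi_t((e,e+r))$. By \eqref{eq:cot}, the quantity $J(t,e)(\cot\ell-\cot\ell_+)$ is constant. Thus $0\le\ell_+-\ell\le\cot\ell-\cot\ell_+\to0$. The same argument applies to the left of $e$.
\end{proof}

\subsection{A Lyapunov function}
For a step function with nodes $x_1<\dots<x_N<x_{N+1}=x_1+L$ and value $c_i$ on $(x_i,x_{i+1})$, we use cyclic indices and write
\[
\ell_i=x_{i+1}-x_i,\qquad \sigma_i=c_i-c_{i-1},\qquad \kappa_i=\cot\ell_{i-1}+\cot\ell_i,\qquad J_i(t)=J(t,x_i(0)).
\]

\begin{lemma}\label{lem:lyap}
Let $g(t)\in X$ be a step solution with $N=2k$ steps, whose values alternate between $b$ and $a$. Then
\[
\Lambda=\sum_{i=1}^{2k}\sigma_i\log\kappa_i
\]
satisfies $\dot\Lambda\ge0$. If $\dot\Lambda(t)=0$, then $g(t)$ is a translate of $w(k\,\cdot)$.
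\end{lemma}
\begin{proof}
Let $\cE(\phi,\psi)=\int_\TT(\phi'\psi'-4\phi\psi)\dd\theta$ and $\cE(\phi)=\cE(\phi,\phi)$ on $H^1(\TT)$. Since $m>2$, Wirtinger's inequality gives $\cE(\phi)\ge0$ when $\phi$ has mean zero. Since $F''+4F=\sum\sigma_i\delta_{x_i}$, we have $\cE(F,\phi)=-\sum\sigma_i\phi(x_i)$. By \eqref{eq:kappa},
\[
\tfrac12\dot\Lambda=\cE(F)-\mathcal R,\qquad \mathcal R:=\sum_i\frac{\sigma_i^2}{2\kappa_i}.
\]

Set $\phi_i=-\sigma_i/(2\kappa_i)$ and $y_i=(\phi_i+\phi_{i+1})/2$. Define a continuous function with $\phi(x_i)=\phi_i$ by
\[
\phi(\theta)=y_i+\frac{\phi_{i+1}-\phi_i}{2\sin\ell_i}\,\sin(2\theta-x_i-x_{i+1}),\qquad x_i\le\theta\le x_{i+1}.
\]
Let $\bar\phi$ be its mean and $\psi=\phi-\bar\phi$. Then $\cE(F,\psi)=\mathcal R=2\sum\kappa_i\phi_i^2$. Integrating over each step,
\[
\cE(\psi)=\sum_i\Big[(\phi_{i+1}-\phi_i)^2\cot\ell_i-4\ell_i(y_i-\bar\phi)^2\Big]\le\mathcal R-4\sum_iy_i^2\cot\ell_i ,
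\]
where we used $(\phi_{i+1}-\phi_i)^2=2\phi_i^2+2\phi_{i+1}^2-4y_i^2$. Since $\cE(F-\psi)\ge0$, we obtain
\begin{equation}\label{eq:Ldot}
\tfrac12\dot\Lambda\ge\mathcal R-\cE(\psi)\ge4\sum_iy_i^2\cot\ell_i .
\end{equation}

When $m=3$, one of the numbers $\cot\ell_i$ may be negative. However, for $p,q>0$ with $p+q<\pi$ and $\xi,\eta\in\RR$,
\[
\xi^2\cot p+\eta^2\cot q-(\xi+\eta)^2\cot(p+q)=\frac{(\xi\cot p-\eta\cot q)^2+(\xi+\eta)^2}{\cot p+\cot q}\ge0 .
\]
Since $N$ is even, $\sum(-1)^iy_i=0$. Fix $j$ and apply the last inequality repeatedly to the numbers $(-1)^iy_i$ with $i\neq j$. This gives
\[
\sum_iy_i^2\cot\ell_i\ge y_j^2\big(\cot\ell_j+\cot(L-\ell_j)\big)\ge2y_j^2\cot(L/2).
\]
By \eqref{eq:Ldot}, $\dot\Lambda\ge0$, and $\dot\Lambda=0$ forces $y_j=0$ for all $j$. As $\sigma_{j+1}=-\sigma_j\neq0$, this means $\kappa_j=\kappa_{j+1}$, that is, $\ell_{j-1}=\ell_{j+1}$ for all $j$. The mean then determines the lengths: they are $\alpha/k$ for the value $b$ and $(L-\alpha)/k$ for the value $a$.
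\end{proof}

\subsection{Step functions}
We call a nonconstant step function in $X$ a \emph{sawtooth} if each of its downward jumps goes from $b$ to $a$. Fix the values $c_1,\dots,c_N$ of a sawtooth, with $c_i\ne c_{i-1}$. Modulo rotations, its evolution takes place in the polytope
\[
\overline\Sigma=\Big\{\ell\in[0,\infty)^N:\ \sum\ell_i=L,\quad \sum c_i\ell_i=\mu L\Big\}
\]
and is governed by
\begin{equation}\label{eq:ode}
\dot\ell_i=2(G(x_{i+1})-G(x_i)).
\end{equation}
By the formula for $K$, the right-hand side is a trigonometric polynomial in $\ell$ on all of $\overline\Sigma$. It therefore extends to an analytic vector field on the affine hull of $\overline\Sigma$. The \emph{support} $\{i:\ell_i>0\}$ is constant along orbits in $\overline\Sigma$. Let $\Sigma$ be the set of points with full support. It is open in the affine hull.

Call $\cI\subset\{1,\dots,N\}$ \emph{alternating} if $|\cI|=2k\ge2$ and the values $c_i$, $i\in\cI$, alternate between $b$ and $a$ in cyclic order. For such $\cI$, let $\ell^\cI\in\overline\Sigma$ be the point with support $\cI$ which represents $w(k\,\cdot)$.

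\begin{proposition}\label{prop:converge}
Every orbit $\ell(t)$ in $\Sigma$ converges as $t\to+\infty$ to $\ell^\cI$ for some alternating $\cI$. Moreover, if $i\in\cI$ and $c_i=b$, then $i+1\in\cI$.
\end{proposition}
\begin{proof}
Let $\Omega\subset\overline\Sigma$ be the forward limit set of the orbit. It is compact, and invariant in both time directions.
\begin{enumerate}[wide]
\item Suppose $\sigma_i>0$. By \eqref{eq:kappa} and $\kappa_iJ_i>0$, we have $\int_0^\infty J_i\dd t\le\kappa_i(0)/\sigma_i$. Since $|\dot J_i|\le CJ_i$, it follows that $J_i\to0$. If $a<c_i<b$, both ends of the $i$-th step are upward jumps, so $\ell_i\to0$ by \eqref{eq:sin}. Thus every point of $\Omega$ represents a function with values in $\{a,b\}$. Both values occur, since $a<\mu<b$.

\item Choose $\ell^*\in\Omega$ whose support $\cI$ has the fewest elements. Let $\Omega^*\subset\Omega$ be the closure of its full orbit. By minimality, every point of $\Omega^*$ has support exactly $\cI$. By compactness, the lengths with index in $\cI$ are bounded below on $\Omega^*$.

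Consider the solution through $\ell^*$. For this paragraph, discard its empty steps and relabel the others. Then $\sigma_i\in\{0,\pm d\}$, and each $\kappa_i$ stays between two positive constants. By \eqref{eq:kappa},
\[
\ddt\log(\kappa_iJ_i)=-\frac{\sigma_i}{\kappa_i}.
\]
So $\log J_i$ tends to $-\infty$ if $\sigma_i=d$, stays bounded if $\sigma_i=0$, and tends to $+\infty$ if $\sigma_i=-d$. By \eqref{eq:sin}, $\log J_i+\log J_{i+1}$ is bounded. Hence $\sigma_{i+1}=-\sigma_i$ for all $i$. The $\sigma_i$ do not all vanish, so $\cI$ is alternating.

The function $\Lambda$ of Lemma~\ref{lem:lyap} is smooth on the set of points with support $\cI$. At a maximum of $\Lambda$ on the compact invariant set $\Omega^*$ we have $\dot\Lambda=0$. Therefore $\ell^\cI\in\Omega^*\subset\Omega$.

\item Return to the original orbit, and take $t_n\to\infty$ with $\ell(t_n)\to\ell^\cI$. Let $i,i'$ be cyclically consecutive elements of $\cI$ with $i'\ne i+1$. Apply Lemma~\ref{lem:two} to the steps $i$ and $i'$. Here $\gamma(t)>0$ is the total length of the steps between them, $\sigma=\pm d$, and $Z(t_n)\to0$.

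If $\sigma=-d$, then \eqref{eq:Z} gives $\dot Z>0$ whenever $Z<d/C_0$. So $Z(t)\ge\min\{Z(0),d/C_0\}$ for $t\ge0$, which is a contradiction. Hence $\sigma=d$, and this proves the last assertion of the proposition. Once $Z<d/(2C_0)$, \eqref{eq:Z} gives $\dot Z\le-d\gamma/2$, and this inequality persists. Thus $\gamma$ is integrable on $(0,\infty)$. It is also Lipschitz, so $\gamma(t)\to0$.

\item We have shown that $\ell_i(t)\to0$ for every $i\notin\cI$. By minimality, every point of $\Omega$ has support $\cI$. The maximum and the minimum of $\Lambda$ on $\Omega$ are attained at points where $\dot\Lambda=0$, so both are attained at $\ell^\cI$. Hence $\Lambda$ is constant on $\Omega$, and Lemma~\ref{lem:lyap} gives $\Omega=\{\ell^\cI\}$.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{lem:unstable}
Let $\cI$ be alternating with $|\cI|=2k\ge4$. Then $\ell^\cI$ is an equilibrium of \eqref{eq:ode}, and the linearization at $\ell^\cI$, on the affine hull of $\overline\Sigma$, has a positive eigenvalue.
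\end{lemma}
\begin{proof}
The set of points with support $\cI$ is invariant, so it suffices to work on that set. Put $L_k=L/k$, $p=\alpha/k$ and $q=L_k-p$. The profile $w(k\,\cdot)$ has upward jumps at $jL_k$ and downward jumps at $jL_k+p$. By \eqref{eq:Ubar} and \eqref{eq:lambda}, with $(L_k,p)$ in place of $(L,\alpha)$, all jumps move with the same speed, and
\[
F(p)=-F(0)=d\nu,\qquad \nu=\frac{\sin p\sin q}{2\sin L_k}.
\]
The linearization of the equations $\dot x_i=2G(x_i)$ for the $2k$ jump positions is
\begin{equation}\label{eq:lin}
\dot\xi_i=2F(x_i)\xi_i-2\sum_j\sigma_jK(x_i-x_j)\xi_j .
\end{equation}

Let $\zeta=\exp(2\pi\mathrm i/k)$ and $D=\cos(2\pi/k)-\cos2L_k$. Since $0<2L_k<2\pi/k\le\pi$, we have $D<0$. Set $K_\zeta(\theta)=\sum_{j=0}^{k-1}\zeta^jK(\theta-jL_k)$. This continuous function solves $K_\zeta''+4K_\zeta=0$ on $(0,L_k)$ and satisfies $K_\zeta(\theta+L_k)=\zeta K_\zeta(\theta)$. Its derivative jumps by $1$ at $0$. These conditions give
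\[
K_\zeta(\theta)=\frac{\sin2(L_k-\theta)+\zeta\sin2\theta}{4D}\quad(0\le\theta\le L_k),\qquad K_\zeta(-p)=\overline{K_\zeta(p)} .
\]
Consider vectors $\xi$ equal to $\zeta^j\xi_+$ at $jL_k$ and to $\zeta^j\xi_-$ at $jL_k+p$. On these, \eqref{eq:lin} acts by the trace-free matrix
\[
2d\begin{pmatrix}-\nu-K_\zeta(0)&\overline{K_\zeta(p)}\\-K_\zeta(p)&\nu+K_\zeta(0)\end{pmatrix}.
\]
We have
\[
16D^2|K_\zeta(p)|^2=\sin^22p+\sin^22q+2\cos(2\pi/k)\sin2p\sin2q=\sin^22L_k+2D\sin2p\sin2q .
\]
Therefore
\[
(\nu+K_\zeta(0))^2-|K_\zeta(p)|^2=\nu^2+\frac{\sin p\sin q\,(\cos L_k-\cos p\cos q)}{2D}=\nu^2-\frac{\sin^2p\sin^2q}{2D}>0 .
\]
So \eqref{eq:lin} has a positive eigenvalue, with a real eigenvector $\xi$. This vector is not constant, since constant vectors lie in the kernel. It satisfies $\sum\sigma_i\xi_i=0$, since this functional is conserved by conservation of the mean. Hence $(\xi_{i+1}-\xi_i)_i$ is a nonzero tangent vector at $\ell^\cI$, and it is an eigenvector with the same eigenvalue.
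\end{proof}

\begin{corollary}\label{cor:ae}
For Lebesgue almost every $\ell\in\Sigma$, the corresponding sawtooth has a source.
\end{corollary}
\begin{proof}
We use the following consequence of the center-stable manifold theorem \cite[Theorem III.7]{Sh}. Suppose that the linearization of a smooth vector field at an equilibrium has an eigenvalue with positive real part. Then the points whose forward orbits stay in a sufficiently small neighborhood of the equilibrium lie in a $C^1$ submanifold of positive codimension.

By Lemma~\ref{lem:unstable}, if $|\cI|\ge4$, the points of $\Sigma$ which converge to $\ell^\cI$ lie in a countable union of diffeomorphic images of null sets. There are finitely many $\cI$. So for almost every $\ell$, Proposition~\ref{prop:converge} holds with $\cI=\{i,i+1\}$, $c_i=b$ and $c_{i+1}=a$. For large $t$, Lemma~\ref{lem:capture} shows that $x_{i+1}(t)$ is a source of $g(t)$. Then $x_{i+1}(0)$ is a source of $g(0)$.
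\end{proof}

\begin{proposition}\label{prop:dense}
The step functions which have both a source and a sink are $L^1$-dense in $X$.
\end{proposition}
\begin{proof}
Nonconstant step functions are dense in $X$. Take one of them. On a short arc centered at any of its jumps, its average lies strictly between $a$ and $b$. Around each downward jump we may therefore replace it by the value $b$ followed by the value $a$, keeping the integral unchanged. This produces a sawtooth. By Corollary~\ref{cor:ae}, after an arbitrarily small displacement of the jumps we obtain a step function $h\in X$ with a source $e$.

Let $r>0$ be less than half the distance from $e$ to the other jumps of $h$. Choose $t$ with $|\Phi_t(\TT\setminus B(e,r))|<\gamma_0$. By Lemma~\ref{lem:cont}, this inequality also holds for the flow of any $\tilde h\in X$ close enough to $h$ in $L^1$. Suppose in addition that on $B(e,r)$, $\tilde h$ consists of the value $b$ followed by the value $a$. Then Lemma~\ref{lem:capture} applies to $E_t\tilde h$, so $\tilde h$ has a source.

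Now, on a short arc around each upward jump, replace $h$ by the value $a$ followed by the value $b$, keeping the integral unchanged. The reflection of the resulting function is a sawtooth. By Corollary~\ref{cor:ae}, a small displacement of the jumps gives a step function $\tilde h\in X$ with a sink. If these changes are small enough, $\tilde h$ has a source by the previous paragraph.
\end{proof}

\section{An auxiliary construction}\label{sec:aux}
All parts of Theorem~\ref{thm:main} reduce to the following problem.

\begin{question}
Given profiles $h_j$ and widely separated times $t_j$, $j\in\ZZ$, is there a single solution which is close to $h_j$ at time $t_j$ for every $j$?
\end{question}

\begin{proposition}[Gluing lemma]\label{prop:glue}
Let $Y=X$ or $Y=S$, let $\mathcal H\subset Y$ be finite, and let $\ve>0$. There is $T_0>0$ with the following property. If $h_j\in\mathcal H$ and $t_{j+1}-t_j\ge T_0$ for all $j\in\ZZ$, then there is a solution $g$ of \eqref{eq:euler} in $Y$ with
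\[
\|g(t_j)-h_j\|_1\le\ve\qquad\text{for all }j\in\ZZ .
\]
If $h_{j+n}=h_j$ and $t_{j+n}=t_j+T$ for some $n\ge1$ and all $j$, then $g$ can be chosen $T$-periodic. When $Y=S$, $T_0$ depends only on $\ve$ and $m$.
\end{proposition}

We use the Schauder--Tychonoff theorem: a continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point. Our sets will be countable products of compact metrizable sets, so continuity can be checked on sequences. Throughout, $T_j=t_{j+1}-t_j$.

\subsection{The construction in $S$}
Identify elements of $S$ with functions from $(0,L/2)$ to $[0,1]$. Fix $\delta\in(0,L/4)$ with $(4+L)\delta\le\ve$, and let $S_\delta$ be the set of those with values in $[\delta,1]$. For odd solutions, $G$ vanishes at $0$ and $L/2$, so $S_\delta$ is invariant. The Dirichlet Green's function of $4+\partial_{\theta\theta}$ on $(0,L/2)$ is
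\[
-\frac{\sin(2\min\{\theta,\theta'\})\,\sin(L-2\max\{\theta,\theta'\})}{2\sin L}\le0 .
\]
Hence every solution in $S_\delta$ satisfies
\[
2G(t,\theta)\le-\delta\,\frac{\sin\theta\,\sin(L/2-\theta)}{\cos(L/2)},\qquad 0\le\theta\le L/2 .
\]
Put $\theta_*=L/2-\delta$. It follows that there is $T_0=T_0(\delta,m)$ such that $\Phi_t(\theta_*)<\delta$ for all $t\ge T_0$ and all data in $S_\delta$.

Given $(f_j)\in S_\delta^\ZZ$, let $\Xi_j$ be the flow map at time $T_j$ of the solution with datum $f_j$. Define
\[
\tilde f_j=\begin{cases}
f_{j-1}\circ\Xi_{j-1}^{-1}&\text{on }(0,\Xi_{j-1}(\theta_*)),\\
\max\{h_j,\delta\}&\text{on }(\Xi_{j-1}(\theta_*),\theta_*),\\
f_{j+1}\circ\Xi_j&\text{on }(\theta_*,L/2).
\end{cases}
\]
By Lemma~\ref{lem:cont}(b), the self-map $(f_j)\mapsto(\tilde f_j)$ of $S_\delta^\ZZ$ is continuous for the product of the weak$^*$ topologies. Let $(f_j)$ be a fixed point. The third line gives $f_j=f_{j+1}\circ\Xi_j$ on $(\theta_*,L/2)$. The first line, with index $j+1$, gives the same identity on $(0,\theta_*)$. Thus $f_{j+1}=E_{T_j}f_j$, and there is a solution with $g(t_j)=f_j$ for all $j$. The second line gives $\|f_j-h_j\|_1\le(4+L)\delta\le\ve$. In the periodic case we restrict the map to $n$-periodic sequences. This proves Proposition~\ref{prop:glue} for $Y=S$.\qed

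\subsection{The construction in $X$}
By Proposition~\ref{prop:dense}, after halving $\ve$ we may assume that each element of $\mathcal H$ is a step function with a chosen source and sink. Let $u_j$ be the sink of $h_j$, and set $H_j=h_j(\cdot+u_j)$. Then $H_j$ has a sink at $0$ and a source, which we call $e_j$. Only finitely many pairs $(H_j,e_j)$ occur, and the constants below are chosen for all of $\mathcal H$ at once.

We work in a frame attached to one particle. For $v\in L^\infty(\RR\times\TT)$, put
\[
V=K*v,\qquad U(t,\theta)=2\big(V(t,\theta)-V(t,0)\big).
\]
We call the flow of $U$ the \emph{relative flow} of $v$. It fixes the point $0$. For $f\in L^\infty(\TT)$, let $\hat E_tf=(E_tf)(\cdot+\Phi_t(0))$, where $\Phi$ is the flow of the solution with datum $f$. The function $\hat E_tf$ is transported by its own relative flow, which we denote by $\hat\Phi^f_t$.

\subsubsection{Choice of constants}
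Let $R=|a|+|b|+d$. We choose the remaining constants in the following order.
\begin{enumerate}[wide]
\item By \eqref{eq:basic}, \eqref{eq:Ubar} and \eqref{eq:lambda}, there are $\rho>0$ and $\delta\in(0,d\rho)$ such that $B(0,2\rho)$ and $B(\alpha,2\rho)$ are disjoint, and $\|v(t)-w\|_1\le\delta$ implies
\begin{equation}\label{eq:hyp}
\partial_\theta U\le-\lambda\ \text{ on }B(0,2\rho),\qquad \partial_\theta U\ge\lambda\ \text{ on }B(\alpha,2\rho),\qquad \pm U(t,\alpha\pm\rho)\ge\lambda\rho .
\end{equation}
Set $\eta=\min\{\rho,\delta/(16d)\}$.

\item Choose $r_0>0$ so that $B(0,r_0)$ and $B(e_j,r_0)$ have disjoint closures, each containing exactly one jump of $H_j$. Define the closed arcs
\[
P_j^0=\TT\setminus B(e_j,r_0),\qquad Q_j^0=\TT\setminus B(0,r_0).
\]
For $f=H_j$, the lengths of $\hat\Phi^f_\tau(P_j^0)$ and $\hat\Phi^f_{-\tau}(Q_j^0)$ tend to zero as $\tau\to\infty$. The first arc contains $0$. Write the second as $[x,y]\subset(0,L)$. The function $\hat E_{-\tau}H_j\in X$ equals $b$ on $(0,x)$ and $a$ on $(y,L)$, so $x\le\alpha\le y$. By Lemma~\ref{lem:cont}, we can therefore choose $\tau>0$, and then $r\in(0,\ve)$, so that
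\begin{equation}\label{eq:excursion}
\hat\Phi^f_\tau(P_j^0)\subset B(0,\eta),\qquad \hat\Phi^f_{-\tau}(Q_j^0)\subset B(\alpha,\eta)
\end{equation}
for every $f$ in
\[
\mathcal F_j=\{f\in L^\infty(\TT):\ \|f\|_\infty\le R,\ \|f-H_j\|_1\le r\}.
\]
Let $A\ge1$ be a bi-Lipschitz constant for all relative flows with $|v|\le R$ over time intervals of length at most $2\tau$.

\item For $0\le\beta<b-\mu$, let $w^\beta\in X$ equal $b-\beta$ on $(0,\alpha_\beta)$ and $a$ on $(\alpha_\beta,L)$, where $\alpha_\beta=L(\mu-a)/(d-\beta)$. By \eqref{eq:speed},
\[
c(\beta):=2(K*w^\beta)(0)=\frac a2+\frac{L(\mu-a)}{2\sin L}\cdot\frac{\sin\alpha_\beta\cos(L-\alpha_\beta)}{\alpha_\beta}.
\]
This function is analytic and nonconstant. Choose $\beta_*\in(0,b-\mu)$ with
\[
4L\beta_*\le\min\{\delta,r\},\qquad \Delta:=c(\beta_*)-c(0)\ne0 .
\]

\item Choose $T_0>2\tau$ so large that $\ve_1:=A\exp(-\lambda(T_0-2\tau))$ satisfies $\ve_1\le\frac12$ and $16d\eta\ve_1\le r$. One further lower bound on $T_0$ is imposed in \eqref{eq:T0}.
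\end{enumerate}

\subsubsection{The fixed point map}
Let $I_j=[t_j+\tau,t_{j+1}-\tau]$ and
\[
\mathcal V_j=\{v\in L^\infty(I_j\times\TT):\ |v|\le R,\ \|v(t)-w\|_1\le\delta\text{ for a.e. }t\}.
\]
The sets $\mathcal F_j$ and $\mathcal V_j$ are convex, bounded in $L^\infty$ and closed in $L^2$. Hence they are weak$^*$ compact, and
\[
\mathcal K=\prod_{j\in\ZZ}\big(\mathcal F_j\times\mathcal V_j\times[0,\beta_*]\big)
\]
is compact and convex. Given $(f_j,v_j,\beta_j)_j\in\mathcal K$, define $v$ on $\RR\times\TT$ by
\[
v(t)=\hat E_{t-t_j}f_j\quad\text{for }|t-t_j|\le\tau,\qquad v(t)=v_j(t)\quad\text{in the interior of }I_j .
\]
Let $P_j(t)$ and $Q_j(t)$ be the arcs transported by the relative flow of $v$ which equal $P_j^0$ and $Q_j^0$ at time $t_j$. By \eqref{eq:hyp} and \eqref{eq:excursion}, for $t\in I_j$,
\begin{equation}\label{eq:PQ}
\begin{aligned}
0\in P_j(t)&\subset B(0,\rho),&\qquad |P_j(t)|&\le2\eta\exp(-\lambda(t-t_j-\tau)),\\
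Q_{j+1}(t)&\subset B(\alpha,\rho),& |Q_{j+1}(t)|&\le2\eta\exp(-\lambda(t_{j+1}-\tau-t)).
\end{aligned}
\end{equation}
In particular, $P_j$ and $Q_{j+1}$ are disjoint at all times. The complement of their union consists of two transported arcs. Let $\Gamma_j^+$ be the one which leads from $P_j$ to $Q_{j+1}$ in the positive direction, and let $\Gamma_j^-$ be the other.

Since $P_j\cup Q_j=\TT$ for every $j$, we have $P_j\subset P_{j+1}$, $Q_{j+1}\subset Q_j$, and the disjoint unions
\[
\TT=P_j\sqcup\Gamma_j^+\sqcup\Gamma_j^-\sqcup Q_{j+1},\qquad Q_j=(P_j\cap Q_j)\sqcup\Gamma_j^+\sqcup\Gamma_j^-\sqcup Q_{j+1}.
\]
Across $I_j$, subarcs of $P_j$ contract forward in time by at least the factor $\exp(-\lambda|I_j|)$. Subarcs of $Q_{j+1}$ do the same backward in time. As $\ve_1\le\frac12$, we get
\begin{equation}\label{eq:tails}
|P_{j-i}(t_j+\tau)|\le2^{-i}L,\qquad |Q_{j+i}(t_j-\tau)|\le2^{-i}L\qquad(i\ge0).
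\end{equation}
Thus at each time the sets $P_j\cap Q_j$ and $\Gamma_j^\pm$, $j\in\ZZ$, partition $\TT$ up to a null set. Define $z(t,\theta)$ to be constant along the relative flow of $v$, with
\[
z(t_j)=H_j\ \text{ on }P_j^0\cap Q_j^0,\qquad z=b-\beta_j\ \text{ on }\Gamma_j^+,\qquad z=a\ \text{ on }\Gamma_j^- .
\]
Then $a\le z\le b$ and $\partial_tz+U\partial_\theta z=0$.

The mean of $z$ need not be $\mu$. We correct it by displacing the repelling jump. For $|s|<L$, let $\chi_{e,s}=\mathbf 1_{(e,e+s)}$ if $s\ge0$ and $\chi_{e,s}=-\mathbf 1_{(e+s,e)}$ if $s<0$. Set
\[
s(t)=\frac1d\int_\TT(z(t)-\mu)\dd\theta\in(-L,L),\qquad \Theta_j=2\int_{t_j}^{t_{j+1}}V(t,0)\dd t .
\]
Let $\bar c=\frac12(c(0)+c(\beta_*))$. Let $\Theta_j^*$ be the number in $[\bar cT_j,\bar cT_j+L)$ congruent to $u_{j+1}-u_j$ modulo $L$. Our map is
\begin{equation}\label{eq:map}
\begin{gathered}
\tilde f_j=z(t_j)-d\chi_{e_j,s(t_j)},\qquad \tilde v_j(t)=z(t)-d\chi_{\alpha,s(t)},\\
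\tilde\beta_j=\Pi\big(\beta_j-\Delta\cdot(\Theta_j-\Theta_j^*)\big),
\end{gathered}
\end{equation}
where $\Pi$ is the nearest point projection of $\RR$ onto $[0,\beta_*]$.

\begin{lemma}
The map \eqref{eq:map} sends $\mathcal K$ continuously into itself.
\end{lemma}
\begin{proof}
Clearly $|\tilde f_j|,|\tilde v_j|\le R$. We have $\int\chi_{e,s}=s$ and $\|\chi_{e,s}-\chi_{e,s'}\|_1=|s-s'|$. So for any $H$ with mean $\mu$ and any $s'\in(-L,L)$,
\begin{equation}\label{eq:recenter}
\|z(t)-d\chi_{e,s(t)}-H\|_1\le2\|z(t)-d\chi_{e,s'}-H\|_1 .
\end{equation}
Indeed, the function inside the right-hand norm has integral $d(s(t)-s')$.

Let $t\in I_j$, and choose $|s'|<\rho$ with $\alpha+s'\in Q_{j+1}(t)$. The function $w+d\chi_{\alpha,s'}$ equals $b$ on $\Gamma_j^+$ and $a$ on $\Gamma_j^-$. By \eqref{eq:PQ},
\begin{equation}\label{eq:transit}
\|z(t)-d\chi_{\alpha,s'}-w\|_1\le L\beta_*+4d\eta\le\delta/2 .
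\end{equation}
Hence $\tilde v_j\in\mathcal V_j$ by \eqref{eq:recenter}.

At time $t_j$, the arc $B(0,r_0)$ is the union of $\Gamma_{j-1}^-$, $P_{j-1}$, $\Gamma_{j-1}^+$ in this order, and $0\in P_{j-1}$. The arc $B(e_j,r_0)$ is the union of $\Gamma_j^+$, $Q_{j+1}$, $\Gamma_j^-$ in this order. Outside these two arcs, $z(t_j)=H_j$. By \eqref{eq:PQ}, both $P_{j-1}(t_j)$ and $Q_{j+1}(t_j)$ have length at most $2\eta\ve_1$. Choosing $|s'|<r_0$ with $e_j+s'\in Q_{j+1}(t_j)$, we find
\[
\|z(t_j)-d\chi_{e_j,s'}-H_j\|_1\le L\beta_*+4d\eta\ve_1\le r/2 .
\]
Hence $\tilde f_j\in\mathcal F_j$ by \eqref{eq:recenter}.

Finally, take a convergent sequence in $\mathcal K$. By Lemma~\ref{lem:cont}(b), the functions $v$ converge weak$^*$ on bounded time intervals. So each $\Theta_j$ converges, and by Lemma~\ref{lem:cont}(a) the relative flows converge locally uniformly. Outside $P_{-i}(t)\cup Q_i(t)$, the function $z(t)$ has finitely many steps, whose endpoints and values converge. By \eqref{eq:tails}, for fixed $t$ the measure of $P_{-i}(t)\cup Q_i(t)$ tends to zero as $i\to\infty$, uniformly on $\mathcal K$. Thus $z(t)$ converges in $L^1$ for every $t$, and so $s(t)$ converges. All three components of \eqref{eq:map} therefore converge.
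\end{proof}

\subsubsection{Vanishing of the corrections}
We now take a fixed point of \eqref{eq:map}.

\begin{lemma}\label{lem:mean}
At the fixed point, $s\equiv0$. Consequently $v=z$ a.e., $z(t_j)=f_j$, and $z(t)\in X$ for all $t$.
\end{lemma}
\begin{proof}
The function $s$ is Lipschitz, and $\ddt\int z=2\int z\,\partial_\theta V$ for a.e. $t$. By \eqref{eq:basic}, $\int v\,\partial_\theta V=0$. For a.e. $t\in I_j$ we have $z-v=d\chi_{\alpha,s}$, and therefore
\[
\dot s=2\int_\TT\chi_{\alpha,s}\,\partial_\theta V\dd\theta=U(t,\alpha+s)-U(t,\alpha).
\]
By \eqref{eq:transit}, $|s|\le\rho+\delta/(2d)<2\rho$ on $I_j$. So \eqref{eq:hyp} gives $s\dot s\ge\lambda s^2$ there.

On $[t_j-\tau,t_j+\tau]$, both $z$ and $v$ are transported by the relative flow, and $z(t_j)-v(t_j)=d\chi_{e_j,s(t_j)}$. Moreover $v$ has mean $\mu$ on this interval, because $f_j=\tilde f_j$ has mean $\mu$. So on this interval $|s(t)|$ is the length of a transported arc, and it changes by at most a factor $A$. Altogether,
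\[
|s(t_{j+1}+\tau)|\ge A^{-1}\exp(\lambda|I_j|)\,|s(t_j+\tau)|\ge2|s(t_j+\tau)| .
\]
Since $s$ is bounded, $s(t_j+\tau)=0$ for all $j$. Hence $s=0$ on each $[t_j-\tau,t_j+\tau]$. It also vanishes on each $I_j$, since $|s|$ is nondecreasing there.
\end{proof}

\begin{lemma}\label{lem:phase}
If $T_0$ is large enough, then $\Theta_j=\Theta_j^*$ for all $j$ at the fixed point.
\end{lemma}
\begin{proof}
Let $t\in I_j$ and $x\in Q_{j+1}(t)$. Outside $P_j(t)\cup Q_{j+1}(t)$, the function $z(t)$ agrees with $(b-\beta_j)\mathbf 1_{(0,x)}+a\mathbf 1_{(x,L)}$. The latter differs from $w^{\beta_j}$ by a function of one sign. Since $z(t)$ and $w^{\beta_j}$ have the same mean,
\[
\|z(t)-w^{\beta_j}\|_1\le2d\big(|P_j(t)|+|Q_{j+1}(t)|\big).
\]
By \eqref{eq:PQ}, the integral of the right-hand side over $I_j$ is at most $8d\eta/\lambda$. The rest of $[t_j,t_{j+1}]$ has length $2\tau$. Since $v=z$, \eqref{eq:basic} gives
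\[
|\Theta_j-c(\beta_j)T_j|\le C_1:=C(1+\tau),
\]
where $C$ depends only on $m,a,b,\mu$. We require
\begin{equation}\label{eq:T0}
\tfrac12|\Delta|T_0>C_1+L .
\end{equation}
Then $\Delta\cdot(\Theta_j-\Theta_j^*)$ is negative if $\beta_j=0$ and positive if $\beta_j=\beta_*$. In either case $\tilde\beta_j\ne\beta_j$. So $0<\beta_j<\beta_*$, and $\tilde\beta_j=\beta_j$ forces $\Theta_j=\Theta_j^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:glue} for $Y=X$]
Set
\[
\vartheta(t)=u_0+2\int_{t_0}^tV(t',0)\dd t',\qquad g(t,\theta)=z(t,\theta-\vartheta(t)).
\]
By Lemma~\ref{lem:mean}, $g$ is a solution of \eqref{eq:euler} in $X$. By Lemma~\ref{lem:phase}, $\vartheta(t_j)=u_j$ modulo $L$. Hence
\[
\|g(t_j)-h_j\|_1=\|f_j-H_j\|_1\le r<\ve .
\]
In the periodic case, \eqref{eq:map} preserves the nonempty compact convex subset of $\mathcal K$ defined by $f_{j+n}=f_j$, $v_{j+n}(\cdot+T)=v_j$ and $\beta_{j+n}=\beta_j$. We take the fixed point there. Since $u_n=u_0$, we get $g(t_0+T)=g(t_0)$, so $g$ is $T$-periodic.
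\end{proof}

\section{Construction of $g_0$}\label{sec:final}
\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y=X$ or $Y=S$.

For (ii), pick $h\in\mathcal U$, $h'\in\mathcal U'$ and a sufficiently small $\ve$. Apply Proposition~\ref{prop:glue} with $t_j=jT$, $h_0=h$, and $h_j=h'$ for $j\ne0$. Every $T\ge T_0$ is allowed. For (iii), take $h_j=h$ for all $j$ and use the periodic case with $n=1$.

For (i) we use Birkhoff's category argument. The space $(Y,\|\cdot\|_1)$ is complete and separable. Let $(\mathcal U_i)$ be a countable base of nonempty open sets. For $N\in\mathbb N$, the sets
\[
\mathcal O^\pm_{i,N}=\{g_0\in Y:\ E_{\pm t}g_0\in\mathcal U_i\text{ for some }t\ge N\}
\]
are open by Lemma~\ref{lem:cont} and dense by (ii). Their intersection is exactly the set of $g_0$ with $\omega_+(g_0)=\omega_-(g_0)=Y$. It is a dense $G_\delta$ by Baire's theorem.

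For (iv), note that the flow is jointly continuous on the weak$^*$ compact metrizable space $Y$, by Lemma~\ref{lem:cont}. It suffices to show that one map $E_T$, $T>0$, has infinite entropy. First let $Y=S$. Let $h^i\in S$, $i\ge1$, be given on $(0,L/2)$ by the $i$-th binary digit of $2\theta/L$. Then $\|h^i-h^{i'}\|_1=L/2$ for $i\neq i'$. So the sets
\[
\mathcal B_i=\{f\in S:\|f-h^i\|_1\le L/5\}
\]
are pairwise disjoint and weak$^*$ compact. Let $T_0$ be given by Proposition~\ref{prop:glue} for $S$ and $\ve=L/5$, and let $T\ge T_0$. For any $n$, the sets $\mathcal B_1,\dots,\mathcal B_n$ are at positive distance from one another in a metric for the weak$^*$ topology. Every itinerary through them is realized by an orbit of $E_T$. Hence the entropy of $E_T$ on $S$ is at least $\log n$. Since $T_0$ does not depend on $n$, the entropy is infinite.

Now let $Y=X$ and $\varrho=\min\{b-\mu,\mu-a\}$. If $g$ is a solution in $S$, then
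\[
\mu+\varrho\,g(\varrho t,\theta-\mu t/2)
\]
is a solution in $X$. Choose $T\ge T_0/\varrho$ with $\mu T/2\in L\ZZ$. The map $f\mapsto\mu+\varrho f$ conjugates $E_{\varrho T}$ on $S$ to the restriction of $E_T$ to a compact invariant subset of $X$. So $E_T$ has infinite entropy on $X$.
\end{proof}

\subsection{Vortex patches and the role of symmetry}
\begin{corollary}\label{cor:patch}
Let $m\ge3$. There is $g_0\in X$, taking only the values $a$ and $b$, whose forward and backward weak$^*$ limit sets both equal $X$.
\end{corollary}
\begin{proof}
Weak$^*$ open subsets of $X$ are $L^1$-open. So (ii), and with it the proof of (i), applies in the weak$^*$ topology. Thus the data with both weak$^*$ limit sets equal to $X$ form a weak$^*$ dense $G_\delta$. The $\{a,b\}$-valued elements of $X$ are the zeros of the nonnegative, weak$^*$ upper semicontinuous functional $\int(b-f)(f-a)\dd\theta$. They therefore form a $G_\delta$. They are also weak$^*$ dense: on each cell of a fine partition, replace $f$ by an $\{a,b\}$-valued function with the same integral. By Baire's theorem the two sets meet.
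\end{proof}

\begin{remark}
For $m\ge4$, one cannot drop the sign condition in \cite{Su} while keeping the odd symmetry. For odd solutions, the Riccati equation of \cite{EMS} at the fixed particle $\theta=0$ reads
\[
\ddt F(t,0)=F(t,0)^2-12(K*F^2)(t,0).
\]
Since $K\ge0$ for $m\ge4$, once $F(t,0)$ is negative it stays negative. Hence no odd solution has both $\sin(m\theta)$ and $-\sin(m\theta)$ in its forward weak$^*$ limit set. By Theorem~\ref{thm:main}, a generic mean-zero solution with $|g|\le1$ has both.
\end{remark}

\end{document}
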